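\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sS}{\mathscr S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
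\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\h}{\mathfrak h}
\newcommand{\rH}{\mathrm H}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\Kum}{\mathrm{Kum}^n}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Supersingular Tate conjecture in every characteristic]{Supersingular Tate conjecture for irreducible symplectic varieties of known types in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an excellent supersingular irreducible symplectic variety of $\Kn$, OG6 or OG10-type has Tate Chow motive, and that one of $\Kum$-type has supersingular abelian Chow motive, in every positive characteristic and for every Artin invariant. Excellence can be weakened to the existence of a projective lifting and the single equality $h^{1,1}=b_2-2$. Outside an explicit set of primes, which is empty for OG10, this equality can be replaced by the absence of $p$-torsion in the Picard group. The supersingular Tate conjecture follows for all products of these varieties.
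\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the motives of supersingular irreducible symplectic varieties when the characteristic is small, or when the Hodge numbers are not known to agree with those of a lifting. We fix an algebraically closed field $k$ of characteristic $p>0$, with Witt ring $W$ and $K=W[1/p]$.

\subsection{Supersingular K3 surfaces}
Artin \cite{Art} called a K3 surface supersingular if its formal Brauer group is additive, and predicted that its Picard number is then $22$. This is now known for all $p$; see \cite{MP15,KM,IIK} and the references there. The stronger statement that its rational Chow motive is a sum of Tate motives also holds for all $p$ \cite[Theorem~1.3]{FHL}. In higher dimension, the general results on Chow motives have so far required $p$ to exceed the dimension.

\subsection{Irreducible symplectic varieties}
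A smooth projective variety $X$ over $k$ is \emph{irreducible symplectic} if it is simply connected and $\rH^0(X,\Omega^2)$ is spanned by a closed, everywhere nondegenerate form $\sigma$. Its formal Brauer group is defined when $\rH^1(X,\cO)=0$, and $X$ is \emph{supersingular} if this group is defined and isomorphic to $\widehat{\mathbb G}_a$.

\begin{conjecture}[Fu--Li \cite{FL}]\label{conj}
The Chow motive of a supersingular irreducible symplectic variety is \emph{supersingular abelian}: it lies in the thick tensor subcategory generated by supersingular abelian varieties. It is of Tate type if the odd Betti numbers vanish.
\end{conjecture}

\begin{definition}
A \emph{lifting of known type} of $X$ is a smooth projective scheme $\cX$ over the ring of integers $V$ of a finite extension of $K$, with special fiber $X$, whose geometric generic fiber is an irreducible symplectic variety of one of the four types below.
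\end{definition}

We write $2n\geq4$ for the dimension, $b$ for the second Betti number, $c$ for the Fujiki constant, and $d$ for the order of the discriminant group of the Beauville--Bogomolov lattice.
\[
\begin{array}{c|cccc}
 &\Kn&\Kum&\mathrm{OG6}&\mathrm{OG10}\\ \hline
b&23&7&8&24\\
c&1&n+1&4&1\\
d&2n-2&2n+2&4&3
\end{array}
\]

Fu, Huang and Li \cite{FHL}, building on Yang \cite{Yang}, call $X$ \emph{excellent} if it has a lifting which preserves all Hodge numbers and carries a primitive polarization of $X$. Their main theorem \cite[Theorem~1.9]{FHL} proves Conjecture~\ref{conj} for excellent varieties of known type when $p>2n$. It excludes the Artin invariants $3$, $4$ and $12$ for the types $\Kum$, OG6 and OG10 respectively; they announce a sequel on these three cases. For the $\Kum$-type, Floccari--Fu \cite{FF2} and Wen--Wen \cite{WW} describe the homological motive in characteristic zero in terms of the Kuga--Satake variety, which does not determine the Chow motive.

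Our main result has no restriction on the Artin invariant, the polarization, or the ramification of the lifting.

\begin{theorem}\label{main}
Let $X$ be a supersingular irreducible symplectic variety over $k$ with a lifting of known type. Assume one of the following:
\begin{enumerate}[\upshape(A)]
\item $h^{1,1}(X)=b-2$;
\item $\Pic(X)$ has no $p$-torsion, $p\nmid c$ and $p^2\nmid d$.
\end{enumerate}
Then the Chow motive of $X$ is of Tate type for the types $\Kn$, $\mathrm{OG6}$ and $\mathrm{OG10}$, and is supersingular abelian for the type $\Kum$.
\end{theorem}

Every prime is allowed in (A), and excellence implies (A). Hence:

\begin{corollary}
Conjecture~\ref{conj} holds for all excellent supersingular irreducible symplectic varieties of known type, in every characteristic.
\end{corollary}

The even cohomology of a supersingular abelian variety is algebraic, so we also obtain the following.

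\begin{corollary}[Supersingular Tate conjecture]
If $P$ is a product of varieties as in Theorem~\ref{main}, then algebraic cycles span $\rH^{2i}_{\et}(P,\QQ_\ell(i))$ and $\rH^{2i}_{\cris}(P/W)[1/p]$ for all $i$ and all $\ell\neq p$.
\end{corollary}

Most of the work goes into the next statement.

\begin{theorem}\label{lift}
Let $X$ be as in Theorem~\ref{main}. Then $X$ has a lifting of the same type whose geometric generic fiber $Y$ has a nonzero isotropic class in $\NS(Y)$. For the types $\Kn$ and $\mathrm{OG10}$ one can also arrange that $\NS(Y)$ has rank at least $7$.
\end{theorem}

\begin{remark}
In (B) we assume neither that the deformations of $X$ are unobstructed, nor that its crystalline cohomology is torsion free. The conditions on $p$ in (B) are empty for OG10. The condition on $\Pic(X)$ is automatic if $V$ has ramification index less than $p-1$, since $\Pic^\tau_{\cX/V}$ is then flat \cite[Th\'eor\`eme~4.1.2]{Ray}.
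\end{remark}

\begin{remark}
We do not prove Conjecture~\ref{conj} for a variety with a lifting of known type which violates both (A) and (B), and we do not know whether such a variety exists. Nothing is claimed for other deformation types.
\end{remark}

\subsection{Idea of the proof}
For small $p$ the second crystalline cohomology need not be a K3 crystal, and the classification of N\'eron--Severi lattices used in \cite{FHL} is not available. We show instead, with Breuil--Kisin modules, that the crystalline Beauville--Bogomolov form has the expected rank modulo $p$. This bounds the number of moduli of a supersingular family, in the spirit of Artin and Ogus \cite{Art,Ogus}. We then lift special endomorphisms, as Madapusi Pera \cite{MP15} and Yang \cite{Yang} do. A rigidity argument takes the place of the \'etaleness of the period map.

An isotropic class gives a Lagrangian fibration. Projective degenerate twistor deformations of this fibration have the same Chow motive, and one of them is covered by the known motivic results for moduli spaces of sheaves and for OG6-resolutions. The final specialization step follows \cite{FHL}, with an additional argument for the reduction of K3 surfaces at $p=2,3$.

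\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:KS} recalls facts on Kuga--Satake varieties.
\item Section~\ref{sec:BB} studies the crystalline Beauville--Bogomolov form.
\item Section~\ref{sec:def} proves Theorem~\ref{lift}.
\item Sections~\ref{sec:twist} and~\ref{sec:K3} treat the motive of the generic fiber and the reduction of the auxiliary K3 surfaces.
\item Section~\ref{sec:end} proves Theorem~\ref{main}.
\end{itemize}

\subsection*{Notation and conventions}
\begin{itemize}
\item The valuation $v$ satisfies $v(p)=1$. Motives have rational coefficients.
\item The Beauville--Bogomolov lattice $(\Lambda,q)$ is even, and $q(\alpha)=q(\alpha,\alpha)$. We write $\varrho$ for the rank of the bilinear form $q$ modulo $p$. Thus $\varrho\geq6$ always, and $\varrho\geq22$ for the types $\Kn$ and OG10.
\item The Fujiki relation says that $\int\alpha_1\cdots\alpha_{2n}$ is $c$ times the sum of $\prod q(\alpha_i,\alpha_j)$ over all partitions into pairs. In particular
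\begin{equation}\label{fujiki}
\int\alpha^{2n}=c\,(2n-1)!!\,q(\alpha)^n,\qquad
\int\alpha^n\beta^n=c\,n!\,q(\alpha,\beta)^n\quad\text{if }q(\alpha)=0.
\end{equation}
\item A $2$-form $\sigma$ has divided powers $\sigma^{[i]}$ over any base. It is nondegenerate exactly when its Pfaffian $\sigma^{[n]}$ trivializes the canonical bundle.
\item Finitely many varieties and cycles over $\bar K$ descend to a countable algebraically closed subfield, which we embed in $\CC$. Every countable extension of that subfield embeds back into $\bar K$. We pass between $\bar K$ and $\CC$ in this way. The known types do not depend on the embedding \cite[\S2.3]{FHL}.
\item A variety over $\bar K$ has \emph{good reduction} if it has a smooth proper model, possibly an algebraic space, over the integers of a finite extension of $K$.
\end{itemize}

\section{Kuga--Satake varieties}\label{sec:KS}

Let $L$ be an even lattice of signature $(2,m)$, unimodular at $p$. Let $\sS(L)$ be the integral canonical model over $W$ of the associated GSpin Shimura variety, with a sufficiently small level away from $p$. Let $\cA$ be its Kuga--Satake abelian scheme. The following facts hold for all $p$.

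\begin{enumerate}[(KS1)]
\item $\sS(L)$ is smooth over $W$ and finite over a Siegel moduli scheme \cite{Kis,KM}. Each connected component has connected special fiber \cite[Corollary~4.1.11]{MP19}.
\item The special endomorphisms at a geometric point form an even negative definite lattice, with $f\circ f=-q(f)/2$. At a complex point they are the Hodge classes in $L$. Over a connected base, an endomorphism is special if it is special at one point. The locus in the formal neighborhood of a $k$-point over which a given special endomorphism deforms is cut out by one equation \cite[\S4.3]{AGHM}.
\item A fiber of $\cA$ in characteristic $p$ is supersingular if and only if its special endomorphisms have the same rank as $L$. They then span the $\ell$-adic realizations of $L_\QQ$ for $\ell\neq p$. Over $\bar{\mathbb F}_p$ see \cite[Theorem~6.4]{MP15} and \cite[Appendix~A]{KM}. The general case follows by specialization, as in \cite[Proposition~3.2.3]{Yang}.
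\end{enumerate}

Let $Y$ be a K3 surface or an irreducible symplectic variety in characteristic zero. We write $\KS(Y)$ for the Kuga--Satake variety of $\rH^2_{\mathrm{tr}}(Y,\QQ)$. Up to isogeny it does not change when the quadratic form is rescaled. If $\Sigma\subset\NS(Y)$ contains a class of positive square, we can embed $\Sigma^\perp\subset\rH^2(Y,\ZZ)$ in a lattice $L$ as above. This gives a point of $\sS(L)$ whose abelian variety is isogenous to a power of $\KS(Y)$. The construction works in families after a finite \'etale base change, compatibly with \'etale realizations; see \cite{And} and \cite[\S3.3]{Yang}.

\begin{lemma}\label{KSred}
If $Y$ has good reduction at a discrete valuation, then $\KS(Y)$ has potentially good reduction there. If $Y$ is defined over $\bar K$ and reduces to $X$, then the reduction of $\KS(Y)$ is supersingular if and only if $\rH^2_\cris(X/W)[1/p]$ is isoclinic.
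\end{lemma}

\begin{proof}
After a finite extension, the Galois group acts on $\rH^1(\KS(Y),\QQ_\ell)$ through the group of spinor similitudes, lifting its action on $\rH^2_{\mathrm{tr}}(Y,\QQ_\ell(1))$. For $\ell$ invertible in the residue field, inertia therefore acts by scalars. It is quasi-unipotent, so it has finite image, and the N\'eron--Ogg--Shafarevich criterion applies. For $\ell=p$, the slope cocharacter is scalar if and only if its image in the orthogonal group is trivial.
\end{proof}

\section{Beauville--Bogomolov forms in small characteristic}\label{sec:BB}

In this section $Z$ is an irreducible symplectic variety over $k$, with $h^{0,1}=0$ and $h^{0,2}=1$, and $\cZ/V$ is a lifting of known type. Put
\[
H=\rH^2_\cris(Z/W),\qquad \cH=\rH^2_\dR(\cZ/V),
\]
and let $\varphi$ be the Frobenius of $H$. We regard $H/pH$ as a subspace of $\rH^2_\dR(Z)$. By the comparison theorems, $q$ induces nondegenerate forms on $H[1/p]$ and $\cH[1/p]$ which satisfy the Fujiki relation, and $\varphi/p$ is a semilinear isometry. Since $h^{2,0}=1$ on both fibers, $\sigma$ lifts to a generator $\tilde\sigma$ of $\rH^0(\cZ,\Omega^2)$.

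\begin{proposition}\label{lattice}
Assume either {\upshape(A)}, or
\begin{enumerate}
\item[\upshape(B$'$)] $h^{1,0}(Z)=0$, $p\nmid c$ and $p^2\nmid d$.
\end{enumerate}
Then $H$ is torsion free, $q$ takes values in $W$ on $H$, and $q$ has rank $\varrho$ on $H/pH$. Moreover, either $\varphi(H)\not\subset pH$, or the class $[\sigma]$ lies in the radical of $H/pH$.
\end{proposition}

\subsection{The Breuil--Kisin module}
Under (A), the inequalities
\[
b\leq\dim\rH^2_\dR(Z)\leq h^{2,0}+h^{1,1}+h^{0,2}=b
\]
are equalities. So $H$ is torsion free, whence $\rH^1_\dR(Z)=0$, and no differential of the Hodge spectral sequence starts or ends in total degree two. Global $1$-forms are therefore closed, hence zero, and $H/pH=\rH^2_\dR(Z)$ surjects onto $\rH^2(Z,\cO)$. Thus in both cases $h^{1,0}=0$ and $\rH^1_\dR(Z)=0$.

The Frobenius of $\rH^2_\dR(Z)$ factors through $\rH^2(Z,\cO)$. The second map in this factorization is an edge map of the conjugate spectral sequence, and it is injective because $h^{1,0}=0$. Hence
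\begin{equation}\label{frob}
\varphi(H)\not\subset pH\quad\text{as soon as}\quad H\to\rH^2(Z,\cO)\text{ is nonzero.}
\end{equation}

Let $\fS=W[[u]]$, with maximal ideal $\fm$ and Frobenius $u\mapsto u^p$. Write $V=\fS/(E)$, with $E$ an Eisenstein polynomial of degree $e$. By \cite[Theorem~1.2]{BMS2} there is a perfect complex over $\fS$ whose Frobenius pullback gives the de Rham cohomology of $\cZ$ modulo $E$ and the crystalline cohomology of $Z$ modulo $u$. Represent it by a minimal complex $C^\bullet$ of finite free modules. The rank of $C^i$ is $\dim\rH^i_\dR(Z)$, so $C^1=0$. It follows that $\fM=\ker(C^2\to C^3)$ is reflexive, hence free, that $H$ and $\cH$ are torsion free, and that we have inclusions of finite index
\begin{equation}\label{incl}
\varphi^*\fM/u\subset H,\qquad \varphi^*\fM/E\subset\cH .
\end{equation}

The module $\fM$ is the Breuil--Kisin module of the Galois lattice $\Lambda\otimes\ZZ_p$ \cite[Theorems~14.5 and~14.6]{BMS1}. Kisin's functor is a tensor functor \cite[Theorem~1.2.1]{Kis}. So $q$ gives an $\fS$-valued form on $\fM$ whose determinant is $d$ times a unit, and which the Frobenius $\varphi^*\fM\to\fM$ multiplies by $E^2$ times a unit. By the \'etale comparison, $\fM$ and $\Lambda$ become isometric, up to a unit, after a base change that is injective on $\fS/p$. Therefore the form on $\fM$ is even, and it has rank $\varrho$ over $k((u))$.

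\subsection{Proof under (B$'$)}
We first show that $H'=\varphi^*\fM/u$ equals $H$. Otherwise some primitive $x\in H'$ has $x/p\in H$. Top intersection numbers of elements of $H$ lie in $W$.

If $v(q(x))\leq1$, then $\int(x/p)^{2n}\notin W$ by \eqref{fujiki}, because $v((2n-1)!!)<n$. So $p^2\mid q(x)$. Then $x$ is not in the radical modulo $p$, since otherwise $p^2$ would divide the determinant. Choose $y\in H'$ with $q(x,y)=1$. The lattice $H'$ is even, so by Hensel's lemma we can add an element of $pWy$ to $x$ and obtain $q(x)=0$. Now $\int(x/p)^ny^n$ has valuation $v(n!)-n<0$, a contradiction.

Thus $H'=H$, and $q$ has rank $b-v(d)=\varrho$ on $H/pH$. Also $\varphi^*\fM\otimes k\to\rH^2_\dR(Z)$ is injective. So the second inclusion in \eqref{incl} is an equality, and $\cH\otimes k=H/pH$ contains $[\sigma]$.

If $[\sigma]$ is not in the radical, choose $\tau\in\cH$ with $q(\tilde\sigma,\tau)=1$. Then $\int\tilde\sigma^{[n]}\tau^n=c$ is a unit. Modulo the maximal ideal, this integral depends only on the image of $\tau$ in $\rH^2(Z,\cO)$. That image is therefore nonzero, and \eqref{frob} applies. \qed

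\subsection{Proof under (A)}
Here $C^2$ has rank $b$, so $\fM=C^2$ and both inclusions \eqref{incl} are equalities. By \eqref{frob}, $\varphi(H)\not\subset pH$. Only the rank of $q$ modulo $p$ remains to be computed.

The Hodge cohomology groups of $\cZ$ of total degree two are free, and are the graded pieces of $\cH$. Let $\tau\in\cH$ lift a generator of $\rH^2(\cZ,\cO)$, and put $\gamma=q(\tilde\sigma,\tau)\neq0$.

\begin{lemma}\label{gamma}
The element $\gamma$ divides $q(\alpha,\beta)$ for all $\alpha,\beta\in\Fil^1\cH$, and $v(\gamma)$ is an integer.
\end{lemma}

\begin{proof}
The module $\rH^2(\cZ,\Omega^{2n})$ is generated by $\tilde\sigma^{[n]}\tau$. So in Hodge cohomology $\tilde\sigma^{[n-1]}\alpha\beta=\lambda\tilde\sigma^{[n]}\tau$ for some $\lambda\in V$. Multiplying by $\tau^{n-1}$ and integrating gives $c\gamma^{n-1}q(\alpha,\beta)=\lambda c\gamma^n$. This is the first assertion.

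Since $T_Z\simeq\Omega^1_Z$, the universal deformation ring of $Z$ has the form $R=W[[t_1,\dots,t_{b-2}]]/J$. We claim that $J=0$. Let $K'=V[1/p]$, and consider the universal deformation of $\cZ_{K'}$ over $K'[s_1,\dots,s_{b-2}]/(s)^N$. It is obtained by regluing the trivial deformations of finitely many affine charts of $\cZ$. After the substitution $s\mapsto p^as$ with $a\gg0$, the gluing maps are defined over $V$. We get a map $R\otimes_WV\to V[s]/(s)^N$. It is surjective after inverting $p$, because the Kodaira--Spencer map of the family is injective. As $N$ is arbitrary, $R\otimes_WK'$ has dimension $b-2$ at the point $y$ defined by $\cZ$. Hence $J=0$.

The de Rham and Hodge cohomology groups of the universal family in total degree two are free and commute with base change. Indeed, the corresponding terms of the minimal complexes have the same ranks as these groups have in characteristic zero. The adjacent differentials therefore vanish on every infinitesimal neighborhood of $y$, and so they vanish.

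Let $\sigma_R$ and $\tau_R$ generate $\rH^0(\Omega^2)$ and $\rH^2(\cO)$ over $R$, and put $g=\int\sigma_R^{[n]}\tau_R^n\in R$. At a closed point $z$ of $\Spec R[1/p]$, the de Rham cohomology ring is a scalar extension of $\rH^*_\cris(Z/W)[1/p]$ \cite{BO}. So it satisfies \eqref{fujiki} with a nondegenerate form. For degree reasons $\sigma_z^n\alpha^n=0$ for all $\alpha\in\Fil^1$. Hence $\sigma_z$ is isotropic and orthogonal to $\Fil^1$, and
\[
g(z)=c\,q(\sigma_z,\tau_z)^n\neq0.
\]
Thus $g$ is a unit of $R[1/p]$, that is, a power of $p$ times a unit of $R$. It follows that $v(q(\sigma_z,\tau_z))$ does not depend on $z$. At $y$ it is $v(\gamma)$, and at a $W$-point it is an integer.
\end{proof}

At the prime $(E)$, the Frobenius $\varphi^*\fM\to\fM$ has elementary divisors $1,E,\dots,E,E^2$, and its determinant is $E^b$ times a unit. It is nonzero modulo $\fm$, since $\varphi(H)\not\subset pH$. In suitable bases its matrix is therefore $\diag(1,EA)$, where $\det A$ is $E$ times a unit. As $E\notin\fm^2$, the matrix $A$ has corank one modulo $\fm$. So there are bases $(e_i')$ of $\varphi^*\fM$ and $(e_i)$ of $\fM$ in which the Frobenius is $\diag(1,E,\dots,E,E^2)$.

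Let $G'$ and $G$ be the Gram matrices in these bases. Up to one common unit,
\begin{equation}\label{gram}
G'_{ij}=E^{w_i+w_j}G_{ij},\qquad (w_1,\dots,w_b)=(-1,0,\dots,0,1).
\end{equation}
Modulo $E$, the vector $e_b'$ spans $\Fil^2\cH$ and $e_2',\dots,e_b'$ span $\Fil^1\cH$. In particular $G_{1b}=G'_{1b}$ reduces to $\gamma$ times a unit.

For $j\leq\varrho$, let $u^{s_j}$ generate the nonzero ideal of $j\times j$ minors of $G$ in $k[[u]]$. Since $G'$ is a Gram matrix of the Frobenius pullback, the corresponding ideal for $G'$ is $(u^{ps_j})$. By \eqref{gram}, each minor of $G'$ is $E^a$ times the same minor of $G$, with $a\leq2$. Hence
\[
ps_j\leq s_j+2e,\qquad\text{and so}\qquad s_j\leq2e.
\]

Suppose that $\gamma$ is not a unit. Then $p\mid\gamma$ by Lemma~\ref{gamma}. By that lemma and \eqref{gram}, all entries of $G$ outside the last row and column lie in $(p,E)=(p,u^e)$. This gives $s_5\geq3e$, a contradiction.

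So $G_{1b}$ is a unit. The $2\times2$ blocks of $G$ and $G'$ indexed by $\{1,b\}$ are then invertible, and by \eqref{gram} they have the same Schur complement. Thus $G$ and $G'$ have isomorphic cokernels, and hence the same ideals of minors. This gives $ps_\varrho=s_\varrho$, so $s_\varrho=0$. Therefore $q$ has rank $\varrho$ modulo $\fm$. \qed

\section{Deformation and lifting with line bundles}\label{sec:def}

\subsection{Moduli of supersingular families}

\begin{theorem}\label{bound}
Let $\kappa$ be the separable closure of a finitely generated extension of $k$, and $Z_\kappa$ a variety over $\kappa$. Suppose that $Z=Z_{\bar\kappa}$ is irreducible symplectic with $h^{0,1}=0$ and $h^{0,2}=1$, has a lifting of known type, and satisfies {\upshape(A)} or {\upshape(B)}. If the second crystalline cohomology of $Z$ is isoclinic, then the Kodaira--Spencer map
\[
\Der_k(\kappa)\longrightarrow\rH^1(Z_\kappa,T)
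\]
has rank at most $b-1-\varrho/2$.
\end{theorem}

\begin{proof}
Let $m$ be the rank. We may assume $m>0$.

\emph{Step 1: the derivatives of $\sigma$.}
Since $h^{0,1}=0$, the group $\mathbb H^2(\Omega^{\geq1})$ injects into $\rH^2_\dR(Z_\kappa/\kappa)$. For a derivation $D$, the Gauss--Manin derivative $\nabla_D[\sigma]$ lies in this subgroup. Its image in $\rH^1(\Omega^1)$ is, up to sign, the contraction of $\sigma$ with the Kodaira--Spencer class of $D$ \cite[\S1.4]{Katz}. As $\sigma$ is nondegenerate and $m>0$, we get $[\sigma]\neq0$. Moreover $[\sigma]$ and its first derivatives span a space of dimension at least $m+1$.

\emph{Step 2: {\upshape(B)} implies {\upshape(B$'$)}.}
Since $\sigma$ is not exact, every global $1$-form on $Z$ is closed. The Cartier operator on $\rH^0(Z,\Omega^1)$ is injective, because its kernel embeds in $\rH^1(Z,\cO)=0$. So this space is spanned by its Cartier-fixed vectors. These form the group $\Pic(Z)[p]=0$. Thus Proposition~\ref{lattice} applies to $Z$ in both cases. We use its notation, over $W(\bar\kappa)$.

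\emph{Step 3: an isotropic subspace containing $[\sigma]$.}
The isometry $\Phi=\varphi/p$ has slope zero. So the lattices $H\cap\Phi H\cap\dots\cap\Phi^jH$ stabilize, and their limit $H_0$ is the largest lattice in $H$ with $\Phi H_0=H_0$. Let $N$ be the radical of $q$ on $H_0/pH_0$. It is stable under $\Phi$, and its image $\bar N$ in $H/pH$ is totally isotropic. We claim that $[\sigma]\in\bar N$.

If $H_0=H$, this is the last assertion of Proposition~\ref{lattice}. Otherwise $(H_0\cap pH)/pH_0$ is a nonzero subspace of $N$. It is not stable under $\Phi$, by the maximality of $H_0$. So there is $x\in H$ such that $px\in H_0$ and
\[
\Phi^{-1}(px)=p^2\varphi^{-1}(x)\notin pH.
\]
The class of this element is a nonzero vector of $\bar N$.

On the truncated de Rham--Witt complex $W\cO\to W\Omega^1\to ZW\Omega^2$, the operator $p^2\varphi^{-1}$ is given by $(p\mathsf V,\mathsf V,\mathsf F^{-1})$. Here $\mathsf V$ is the Verschiebung, and the Frobenius $\mathsf F$ is bijective on closed forms \cite{IR}. The first two components map to zero in the de Rham complex. So the class of $p^2\varphi^{-1}(x)$ comes from a global closed $2$-form, and it is a nonzero multiple of $[\sigma]$. This proves the claim.

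\emph{Step 4: $\bar N$ is horizontal.}
Choose a Cohen ring of $\kappa$ with a Frobenius lift. It maps flatly and equivariantly to $W(\bar\kappa)$. The second crystalline cohomology of $Z_\kappa$ over this ring is a model of $H$, with a connection which lifts the Gauss--Manin connection and for which Frobenius is horizontal. The definition of $H_0$ as a finite intersection shows that it descends to a horizontal sublattice, which is a unit-root crystal for $\Phi$.

Since $\kappa$ is separably closed, the reduction of this crystal modulo $p$ has a basis of $\Phi$-fixed vectors. These vectors are horizontal, as they come from a Frobenius pullback. The $\Phi$-stable subspace $N$ is spanned by $\mathbb F_p$-linear combinations of them. Hence $\bar N$ is defined over $\kappa$ and stable under $\nabla$.

By Steps 1, 3 and 4, we have $\dim\bar N\geq m+1$. A totally isotropic subspace for a form of rank $\varrho$ on a space of dimension $b$ has dimension at most $b-\varrho/2$.
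\end{proof}

\subsection{Lifting endomorphisms}
The next lemma lets us work over a base which is merely normal, and whose special fiber may have supersingular components. It rests on the computation behind Drinfeld's rigidity lemma.

\begin{lemma}\label{horizontal}
Let $(R,\fm)$ be a complete noetherian normal local domain, flat over $W$, with residue field $k$. Let $A$ be an abelian scheme over $R$ and $f$ an endomorphism of $A_k$. Suppose that for each $j\geq0$ the locus over which $p^jf$ deforms is defined by one element $g_j$. Suppose also that some prime $\fq\ni p$ contains none of the $g_j$. Then some $p^jf$ deforms over a point of $R$ with values in the integers of a finite extension of $K$.
\end{lemma}

\begin{proof}
Suppose not. Then each $g_j$ is nonzero, and its divisor is supported on $p=0$. The obstruction to extending $p^jf$ from $R/(g_j)$ to $R/(g_j^2)$ lies in
\[
\rH^1(A,\cO)\otimes\operatorname{Lie}(A)\otimes(g_j)/(g_j^2).
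\]
By the definition of $g_j$, its coordinates generate $(g_j)/(g_j^2)$. The obstruction is additive in the endomorphism, so $(g_{j+1},g_j^2)=(pg_j,g_j^2)$. Hence
\[
g_{j+1}=g_jh_j\quad\text{with}\quad(h_j,g_j)=(p,g_j).
\]
In particular $g_j\in\fm^{j+1}$.

Let $\mathfrak p$ be one of the finitely many height one primes containing $p$. If $\mathfrak p$ contains no $g_j$, then $\operatorname{ord}_{\mathfrak p}(h_j)=0$ for all $j$. Otherwise $\operatorname{ord}_{\mathfrak p}(g_j)$ tends to infinity, and $\operatorname{ord}_{\mathfrak p}(h_j)=\operatorname{ord}_{\mathfrak p}(p)$ for large $j$. By normality, the ideal $(h_j)$ is independent of $j$ for large $j$. Its image in $R/\fq$ lies in every power of the maximal ideal, so it is zero. Then $g_{j+1}\in\fq$, a contradiction.
\end{proof}

\subsection{Lifting with line bundles}

\begin{proposition}\label{step}
Let $X$ be as in Theorem~\ref{main}, and let $\cX$ be a lifting of known type with geometric generic fiber $Y$. Let $\Sigma\subset\NS(Y)$ be a sublattice of rank $r$ containing a relatively ample class, with $2r+2<\varrho$. For every negative rational number $a$, there is a lifting of $X$ of the same type whose geometric generic fiber $Y'$ satisfies
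\[
\NS(Y')_\QQ\supset\Sigma_\QQ\oplus\langle a\rangle,
\]
and on which the given ample class remains relatively ample.
\end{proposition}

\begin{proof}
Since $X$ is supersingular, $h^{0,2}(X)=1$ and $\rH^2(X,W\cO)$ is torsion. So $\rH^2_\cris(X/W)[1/p]$ has no slope less than one. The form $q$ then shows that it is isoclinic.

\emph{Step 1: a family which is not supersingular.}
After enlarging $V$, choose line bundles $\xi_1,\dots,\xi_r$ on $\cX$ which form a basis of $\Sigma_\QQ$. We take for $\xi_1$ a very ample multiple of the given class, without higher cohomology on $X$. It embeds $\cX$ in a projective space. Near $[X]$, the relative Picard scheme is unramified over the Hilbert scheme over $W$, because $h^{0,1}=0$. The bundles $\xi_2,\dots,\xi_r$ define a $V$-point of its $(r-1)$-fold fiber power, with closed point $x$.

The generic fiber of this fiber power is smooth at $Y$, of dimension $g+b-2-r$, where $g$ is the dimension of the projective linear group. Let $M$ be an affine neighborhood of $x$ in the reduced irreducible component through this point. It is flat over $W$, and its fibers in characteristic zero have the type of $Y$.

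By semicontinuity we may shrink $M$ so that all fibers have $h^{0,1}=0$ and $h^{2,0}=h^{0,2}=1$, and are embedded by a complete linear system. In case (A) we may also assume that all fibers satisfy (A). As $M$ is reduced, $\sigma$ extends to a relative $2$-form. This form is closed, since it is closed on the generic fiber, and it is nondegenerate after a further shrinking.

Let $\eta$ be the generic point of a component of $M_k$ through $x$, and $Z$ the geometric fiber over $\eta$. By flatness, $Z$ has a lifting of known type; in particular it is simply connected. The specialization map $\Pic(Z)\to\Pic(X)$ is injective, because the Picard scheme is unramified. So $Z$ satisfies (B) if $X$ does.

The space $\Der_k(k(\eta))$ has dimension $g+b-2-r$ and injects into the space of sections of the normal bundle. By the Euler sequence, the map from these sections to $\rH^1(T)$ has kernel of dimension at most $g$. So the Kodaira--Spencer map has rank at least
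\[
b-2-r>b-1-\varrho/2.
\]
By Theorem~\ref{bound}, the second crystalline cohomology of $Z$ is not isoclinic.

\emph{Step 2: the period map.}
Embed $\Sigma^\perp$ in a lattice $L$ as in Section~\ref{sec:KS}. A connected finite \'etale cover $M_K'$ of $M_K$ maps to $\sS(L)$. Let $M'$ be the normalization in $M_K'$ of the closure of its image in $M\times\sS(L)$. By Lemma~\ref{KSred}, (KS1) and the valuative criterion, $M'\to M$ is proper and surjective. So some point $\eta'$ over $\eta$ specializes to a $k$-point $x'$ over $x$.

Both points lift to characteristic zero, by flatness. Lemma~\ref{KSred} shows that $\cA_{x'}$ is supersingular and that $\cA_{\eta'}$ is not. Let $R$ be the completed local ring of $M'$ at $x'$. It is a normal domain, by excellence. Choose a prime $\fq$ of $R$ over $\eta'$.

\emph{Step 3: the new class.}
The orthogonal complement of $\Sigma^\perp$ in $L$ acts by special endomorphisms over $M_K'$, and hence over the normal scheme $M'$. Let $\VV$ be the space of rational special endomorphisms of $\cA_{x'}$ orthogonal to these. By (KS3) it is negative definite of dimension $b-r\geq4$. So it represents $a$, and the vectors of square $a$ span it.

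As $\cA_{\eta'}$ is not supersingular, (KS3) shows that one of these vectors has no nonzero multiple which deforms over $R/\fq$. Let $f$ be a multiple of it which is an endomorphism. By (KS2) and Lemma~\ref{horizontal}, some $p^jf$ deforms to a point of characteristic zero. That point defines a lifting of $X$ carrying $\xi_1,\dots,\xi_r$. On its geometric generic fiber, $f$ is a rational Hodge class in $\Sigma^\perp$ with $q(f)\in a\QQ^{\times2}$. It is algebraic by the Lefschetz $(1,1)$ theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
Let $\xi$ be a relatively ample class. Since $\varrho>4$, Proposition~\ref{step} applies with $\Sigma=\ZZ\xi$ and $a=-q(\xi)$, and yields an isotropic class. For the types $\Kn$ and OG10 we have $\varrho>14$, so we can apply it five more times.
\end{proof}

\section{Motives of Tate--Shafarevich twists}\label{sec:twist}

We work over $\CC$ in this section. Let $\pi\colon Y\to B=\PP^n$ be a Lagrangian fibration of a projective irreducible symplectic variety, and put $f=c_1(\pi^*\cO(1))$. Let $\mathcal P$ be the analytic sheaf on $B$ of automorphisms which are locally exponentials of vertical vector fields. A class $\phi\in\rH^1(B^{\mathrm{an}},\mathcal P)$ defines a twist $Y^\phi\to B$ by regluing.

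The degenerate twistor deformations $Y_t$, for $t\in\CC$, are the deformations of $Y$ whose symplectic form has class $\sigma+tf$. We use three facts due to Abasheva--Rogov, Soldatenkov--Verbitsky and Abasheva; see \cite{AR,SV} and \cite[Theorems~A and~2.2.10]{Aba}. Every $Y_t$ is K\"ahler. It is a twist $Y^{\phi_t}$. It is projective if and only if $\phi_t$ is torsion.

\subsection{Invariance of the motive}
The cohomology of projective twists is compared by Bai \cite{Bai}, following an observation of Sacc\`a. We need a statement about Chow motives.

\begin{proposition}\label{twist}
If $\phi$ is torsion and $Y^\phi$ is projective, then $\h(Y^\phi)\simeq\h(Y)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the twist comes from an \'etale torsor.}
Suppose $N\phi=0$. Multiplication by $N$ is surjective on the sheaf $\mathcal P$, so $\phi$ comes from $\rH^1(B^{\mathrm{an}},\mathcal P[N])$.

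For $U$ \'etale over $B$, let $\cG(U)$ be the set of automorphisms $g$ of $Y_U/U$ with $g^N=1$ and $g_u\in\Aut^0(Y_u)$ for all geometric points $u$. Over the locus $j\colon B^\circ\hookrightarrow B$ of smooth fibers, these are the translations by $N$-torsion points. So $\cG$ is a subsheaf of groups of $j_*j^*\cG$. It is commutative and constructible, and is represented by a separated \'etale $B$-scheme of finite type.

We claim that $\mathcal P[N]\subset\cG^{\mathrm{an}}$. A germ $g$ of $\mathcal P[N]$ at a point $o\in B$ is a germ of $j_*j^*\cG$, so it is defined on an \'etale neighborhood $U$ of $o$. It gives a birational automorphism of $Y_U$ which is holomorphic, hence regular, along $Y_o$. After shrinking $U$ it is an automorphism. The set of $u\in U$ with $g_u\in\Aut^0(Y_u)$ is constructible and contains an analytic neighborhood of $o$. It therefore contains a Zariski neighborhood, which proves the claim.

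By Artin's comparison theorem, $\phi$ comes from an \'etale $\cG$-torsor $\cT$ over $B$. The proper algebraic space $(Y\times_B\cT)/\cG$ has analytification $Y^\phi$. By GAGA it is the projective variety $Y^\phi$.

\emph{Step 2: $\cG_u$ acts trivially on the motive of $Y_u$.}
An element $g$ of finite order in the connected group $\Aut^0(Y_u)$ lies in a connected commutative subgroup $A$. Indeed, its image in the quotient by the connected center, which is linear, lies in a torus, and we take the preimage of that torus. Multiplication by $N$ induces an automorphism of the Voevodsky motive $M(A)$ \cite{AEH}. So $g$ and the origin define the same morphism $\QQ\to M(A)$. Composing with the action $M(A)\otimes M(Y_u)\to M(Y_u)$ shows that $g$ acts as the identity.

\emph{Step 3: descent.}
We work in the stable $\infty$-category of rational motives over $B$. For a separated morphism $a\colon T\to B$ of finite type, put $[T]=a_!\QQ$. This is covariant for \'etale maps and commutes with base change. If $\cG$ acts on $T$, let $[T]_\cG$ be the colimit of the bar construction $[\cG\times_B\dots\times_B\cG\times_BT]$. We have morphisms
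\[
[Y]\longrightarrow[Y]_\cG\longleftarrow[Y\times_B\cT]_\cG\longrightarrow[Y^\phi].
\]
At a geometric point $u$, the group $\cG_u$ is finite and $\cT_u$ is trivial. So the third arrow becomes an isomorphism, and each of the first two becomes the projection of $[Y_u]=M(Y_u)^\vee$ to its coinvariants. That projection is an isomorphism by Step~2.

Pullback to geometric points is conservative \cite[Proposition~4.3.17 and Theorem~14.3.3]{CD}, so $[Y]\simeq[Y^\phi]$. Now push forward to $\Spec\CC$, and use that Chow motives embed fully faithfully in Voevodsky motives.
\end{proof}

\subsection{Motives of the known types}
We now choose the twist so that a prescribed class becomes algebraic. Gong \cite{Gong} uses twists in a similar way to modify the N\'eron--Severi lattice.

\begin{corollary}\label{generate}
Let $Y$ be of known type, with a nonzero isotropic class in $\NS(Y)$. For the types $\Kn$ and $\mathrm{OG10}$, assume that $\NS(Y)$ has rank at least $7$. Then $\h(Y)$ lies in the thick tensor subcategory generated by Tate motives and the motives of
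\begin{enumerate}[\upshape(i)]
\item isogeny factors of $\KS(Y)$;
\item K3 surfaces $S$ of Picard number at least $5$ such that $\rH^2_{\mathrm{tr}}(S,\QQ)$ is Hodge isometric to a rescaling of $\rH^2_{\mathrm{tr}}(Y,\QQ)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Birational irreducible symplectic varieties have isomorphic Chow motives \cite{Rie}. For the $\Kn$-type, $Y$ is birational to a moduli space of twisted sheaves on a K3 surface $S$ \cite[Theorem~6.7]{FHL}. The motive of this moduli space is generated by $\h(S)$, by B\"ulles \cite{Bul}, and $S$ is as in (ii).

For the other types, we replace $Y$ by a birational model with a Lagrangian fibration over $\PP^n$ \cite{Mat,MR,MO}. Consider the primitive classes $\delta\in\Lambda$ whose square and divisibility are
\[
(-2n-2,\,2n+2)\text{ for }\Kum,\qquad(-2,2)\text{ for OG6},\qquad(-6,3)\text{ for OG10}.
\]
They form a nonempty $\mathrm O(\Lambda)$-stable set, so they span $\Lambda_\QQ$. Choose one with $q(\delta,f)\neq0$. With $\xi$ an ample class, put
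\[
\beta=\frac{\delta}{q(\delta,f)}-\frac{\xi}{q(\xi,f)}\in f^\perp,\qquad t=-q(\sigma,\beta).
\]
Then $q(\sigma+tf,\delta)=0$, so $\delta\in\NS(Y_t)$. The Eichler transvection
\[
x\longmapsto x-q(x,\beta)f+q(x,f)\beta-\tfrac12q(\beta)q(x,f)f
\]
sends $\sigma$ to $\sigma+tf$. It is therefore a Hodge isometry $\rH^2(Y,\QQ)\simeq\rH^2(Y_t,\QQ)$. The image of $\xi$ has positive square, so $Y_t$ is projective by Huybrechts's criterion. By Proposition~\ref{twist} we may replace $Y$ by $Y_t$, and assume that $\delta\in\NS(Y)$.

For the $\Kum$-type, $Y$ is now birational to the generalized Kummer variety of an abelian surface $A$, and $\h(Y)$ is generated by $\h(A)$ \cite[Corollary~6.9, Theorem~6.11]{FHL}. The surface $A$ is an isogeny factor of a power of $\KS(Y)$ \cite{Mor}.

For OG6, $Y$ is birational to the resolution of a singular OG6-variety \cite[Proposition~8.2]{FHL}. By the double cover construction of Mongardi--Rapagnetta--Sacc\`a and Floccari--Fu, its motive is generated by those of an abelian fourfold and of a K3 surface \cite[Theorems~8.3, 8.4 and Proposition~8.5]{FHL}. The fourfold has the same simple isogeny factors as $\KS(Y)$. The surface is as in (ii), with Picard number at least $16$.

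For OG10, the lattice $\delta^\perp\cap\NS(Y)$ is indefinite of rank at least $6$, hence isotropic. So $Y$ is birational to the crepant resolution of a moduli space of twisted sheaves on a K3 surface $S$ \cite[Theorem~6.7]{FHL}. Its motive is generated by $\h(S)$, by Floccari--Fu--Zhang \cite[Theorem~1.3]{FFZ}. The Picard number of $S$ is two less than that of $Y$, so $S$ is as in (ii).
\end{proof}

\section{Good reduction of the underlying K3 surface}\label{sec:K3}

\begin{proposition}\label{K3}
Let $S$ be a K3 surface over $\bar K$ of Picard number at least $5$, such that $\KS(S)$ has supersingular good reduction. Then there is a K3 surface $S'$ with supersingular good reduction and $\h(S')\simeq\h(S)$.
\end{proposition}

For $p\geq5$ we use the theorem of Bragg--Yang, as in \cite{FHL}. For $p=2,3$ we give a direct argument with complete intersections.

\subsection{Projective models}
For odd $p$, let $N=\ZZ h$ with $h^2=4$. A \emph{model surface} is then a smooth quartic. A class $x$ is \emph{forbidden} if $x^2=-2$ and $x\cdot h=0$, or if $x^2=0$ and $x\cdot h\in\{1,2\}$.

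For $p=2$, let $N=\ZZ h_1\oplus\ZZ h_2$ with $h_i^2=2$ and $h_1\cdot h_2=5$. A model surface is then a smooth intersection of divisors of bidegrees $(2,1)$ and $(1,2)$ in $\PP^2\times\PP^2$. A class $x$ is forbidden if
\begin{itemize}
\item $x^2=-2$, and $x\cdot h_1$ and $x\cdot h_2$ are both zero or have opposite signs; or
\item $x^2=0$, and either some $x\cdot h_i$ equals $1$ or both equal $2$.
\end{itemize}
In each case $N$ is unimodular at $p$.

\begin{lemma}\label{models}
A model surface over $k$ has no forbidden class. Conversely, a complex K3 surface $S$ with $N\subset\NS(S)$ and no forbidden class is a model surface, after the embedding of $N$ is changed by a sign and an element of the Weyl group.
\end{lemma}

\begin{proof}
For quartics this is due to Saint-Donat \cite{SD}. Let $p=2$.

On a model surface the $h_i$ are base point free and $h_1+h_2$ is ample. This excludes all forbidden classes except those with $x^2=0$ and $x\cdot h_1=x\cdot h_2=2$. For such a class, Riemann--Roch shows that $h^0(x)\geq2$ and that both $h_i-x$ are effective. The surface would then lie on a divisor of bidegree $(1,1)$, which is impossible.

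Conversely, we may assume that $h_1+h_2$ is nef. The hypothesis makes it ample, and makes each $h_i$ nef and base point free \cite{SD}. We get a finite map $S\to\PP^2\times\PP^2$. It is birational onto its image, because $\gcd(2,5)=1$.

The image lies on no divisor of bidegree $(1,1)$. An equation of rank one is excluded because both projections are dominant. An equation of rank three defines a flag variety, on which every surface satisfies $h_1\cdot h_2=h_1^2+h_2^2$. An equation of rank two gives a pencil whose moving part $x$ has both $h_i-x$ effective. Here $x\neq h_i$, because $h_1-h_2$ is nonzero of degree zero. The inequalities $0\leq x^2\leq x\cdot h_i\leq2$ and the Hodge index theorem then show that $x$ is forbidden.

Since $h^0(2h_1+h_2)=h^0(h_1+2h_2)=17<18$, the image lies on divisors of bidegrees $(2,1)$ and $(1,2)$. They are irreducible by the previous paragraph. Their intersection has the same class as the image, so it equals the image. Its dualizing sheaf is trivial, as is that of $S$. Hence the conductor is trivial, and $S$ is isomorphic to its image.
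\end{proof}

For $p=2,3$ there is a supersingular model surface $S_0$ of Artin invariant one. For $p=3$ it is the Fermat quartic \cite{Shi}. For $p=2$ it is Mukai's surface $\sum x_i^2y_i=\sum x_iy_i^2=0$ \cite[Theorem~1.1]{DK}.

\subsection{Proof of Proposition~\ref{K3}}
Embed $N$ primitively in the K3 lattice $\Lambda_{\mathrm{K3}}$, and put $L=N^\perp$ and $\sS=\sS(L)$. We choose a level which stabilizes $\Lambda_{\mathrm{K3}}\otimes\widehat\ZZ$ when it acts trivially on $N$. Each point $y\in\sS(\bar K)$ defines a K3 surface $S_y$ with $N\subset\NS(S_y)$.

The space $N_\QQ$ embeds in $\NS(S)_\QQ$ by the Hasse--Minkowski theorem, since the signatures allow it and the codimension is at least three. By Witt's theorem there is a point $y$ such that $\rH^2(S_y,\QQ)$ is Hodge isometric to $\rH^2(S,\QQ)$. Such K3 surfaces have isomorphic Chow motives, by Huybrechts \cite[Theorem~0.2]{Huy}. So it is enough to show that $S_y$ has good reduction after replacing $y$ by a Hecke translate. The reduction is then supersingular by Lemma~\ref{KSred}.

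The cohomology of $S_y$ is potentially unramified, since its Kuga--Satake variety has good reduction. For $p\geq5$, a K3 surface with this property and with a line bundle of degree $4$ has potentially good reduction \cite[Theorem~1.8]{BY}; see \cite[Theorem~7.7]{FHL} for the unconditional statement. Assume from now on that $p\leq3$. By (KS1), $y$ specializes to a supersingular point $s\in\sS(k)$.

\emph{Step 1: we may assume that $S_{y'}$ is a model surface for every $y'\in\sS(\bar K)$ specializing to $s$.}
Let $P$ be the orthogonal complement of $N$ in $\NS(S_0)$. Lifting $S_0$ gives an isometry
\begin{equation}\label{away}
\NS(S_0)\otimes\widehat\ZZ^p\simeq\Lambda_{\mathrm{K3}}\otimes\widehat\ZZ^p
\end{equation}
which is the identity on $N$. The even lattice $P\otimes\ZZ_p$ is maximal, because the discriminant form is anisotropic when the Artin invariant is one.

Let $\VV$ be the space of rational special endomorphisms at $s$. By (KS3), $\VV$ and $P_\QQ$ are isometric at all places other than $p$. By the product formula they are isometric. Maximal even lattices in a $p$-adic quadratic space are all isometric. So by weak approximation there is an isometry $\iota\colon\VV\to P_\QQ$ which sends the special endomorphisms into $P\otimes\ZZ_{(p)}$.

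Together with \eqref{away}, $\iota$ identifies $\VV\otimes\mathbb A_f^p$ with $L\otimes\mathbb A_f^p$. This differs from the level structure at $s$ by an element of $\mathrm O(L)(\mathbb A_f^p)$. After composing \eqref{away} at some primes with the reflection in a $(-2)$-vector of $L$, this element has determinant one and lifts to $\mathrm{GSpin}(L)(\mathbb A_f^p)$. We replace $y$ and $s$ by the corresponding Hecke translates, so that the two identifications agree.

Now let $y'$ specialize to $s$. Specialization of special endomorphisms, followed by $\mathrm{id}_N\oplus\iota$, gives an isometric embedding $\NS(S_{y'})_\QQ\to\NS(S_0)_\QQ$. It is integral away from $p$ by the choice of level structure. It is integral at $p$ by the choice of $\iota$, since $N$ is unimodular at $p$. So $S_{y'}$ has no forbidden class, and Lemma~\ref{models} applies.

\emph{Step 2: the space of equations.}
Let $U$ be the open subscheme of the affine space of equations over $W$ which parametrizes model surfaces. Its complement is the image of an irreducible $W$-flat incidence scheme, and is a hypersurface in characteristic zero. For $p=2$, the last point holds because a general threefold of bidegree $(1,2)$, embedded by $\cO(2,1)$, is not covered by lines, so that its dual variety is a hypersurface. Thus $U$ is affine.

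The reductive group $\mathbf G$ of coordinate changes and rescalings of the equations acts on $U$. Its orbits in characteristic zero are the isomorphism classes of $N$-polarized model surfaces. They all have the same dimension, so they are closed.

Adding an orientation and a level structure gives a finite \'etale cover $U'\to U$ and a period map $\psi\colon U'\to\sS$. This map is smooth. Indeed, $U$ is smooth over the moduli stack of $N$-polarized K3 surfaces, which is smooth over $W$ of the same dimension as $\sS$. The period map of that stack is unramified, because the Kuga--Satake map for the quasi-polarization $h$, respectively $h_1$, is unramified; see \cite{MP15} for $p=3$ and \cite{KM,IIK} for $p=2$.

\emph{Step 3: extension of invariants.}
Let $\sS^\circ\subset\sS$ be the complement of the closure of $\sS_K\smallsetminus\psi(U')$. By Step~1, $s\in\sS^\circ$. The open subset $\psi(U')$ of $\sS^\circ$ contains its generic fiber. It meets each component of $\sS$, by Lemma~\ref{models}. It also meets the special fiber of each component, because every component of $U'$ surjects onto $U$. By (KS1), its complement in $\sS^\circ$ has codimension at least two.

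Let $g\in\cO(U)^{\mathbf G}$. By the Torelli theorem, its two pullbacks to the smooth $W$-scheme $U'\times_\sS U'$ agree at all points of characteristic zero. So they agree, and $g$ descends to $\psi(U')$. By normality it extends to $\sS^\circ$. Hence every invariant takes an integral value on the equations of $S_y$.

Let $V$ be large enough that these equations are defined over $V[1/p]$, and let $O\subset U_V$ be the closure of their orbit. The image of $O$ in $\Spec\cO(U_V)^{\mathbf G}$ is closed, by Seshadri \cite[Theorem~3]{Ses}. We have just seen that its generic point extends to a section over $V$. So $O$ meets the special fiber. Being flat, $O$ has a point over the integers of a finite extension. That point is a smooth projective model of $S_y$. \qed

\section{Proof of the supersingular Tate conjecture}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a lifting of $X$ as in Theorem~\ref{lift}, with geometric generic fiber $Y$. By Lemma~\ref{KSred}, $\KS(Y)$ has supersingular good reduction.

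Consider the generators given by Corollary~\ref{generate}. The abelian varieties in (i) have supersingular good reduction, being isogeny factors of $\KS(Y)$. For a K3 surface $S$ in (ii), $\KS(S)$ is isogenous to $\KS(Y)$. By Proposition~\ref{K3}, we may replace $S$ by a K3 surface with the same motive and with supersingular good reduction.

Thus $\h(Y)$ is a direct summand of a sum of Tate twists of motives of products of abelian varieties and K3 surfaces, all with supersingular good reduction. The correspondences which express this are defined over a finite extension of $K$. They specialize compatibly with composition \cite[Lemma~6.12]{FHL}. Since supersingular K3 surfaces have Tate motives, $\h(X)$ is supersingular abelian.

For the types $\Kn$, OG6 and OG10 the odd Betti numbers vanish. A supersingular abelian motive without odd cohomology is of Tate type \cite[Corollary~2.12]{FL}.
\end{proof}

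\end{document}
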